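\documentclass[12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\let\p\partial
\let\ge\geqslant
\let\le\leqslant
\let\eps\varepsilon
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcounter{rem}
\newcommand{\rem}{\addtocounter{rem}{1}\textbf{Remark \therem.} }

\begin{document}

\thispagestyle{empty}
\begin{center}
{\Large\bf Analytic first integrals of third order evolution\\[2mm] equations with the Hamiltonian operator $\boldsymbol{D_x}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm
\begin{center}
\begin{minipage}[c]{125mm}
\small ABSTRACT. Near a constant solution, a periodic third order equation $u_t=D_x\frac{\delta H}{\delta u}$ with analytic $H(u,u_x)$ has either exactly three or infinitely many independent analytic first integrals, local or not. The second case occurs precisely for the equations that are integrable in the sense of the symmetry approach.
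\end{minipage}
\end{center}

\section{Introduction.}

This paper deals with first integrals of the equations
\begin{equation}\label{Ham}
u_t=F=D_x\left(\frac{\delta H}{\delta u}\right),\qquad H=H(u,u_x),
\end{equation}
with periodic boundary conditions. The function $H$ is real analytic near a point $(c_0,0)$ at which $H_{u_xu_x}\ne0$. The period is arbitrary, and a dilatation makes it $2\pi$. Every such equation conserves the mass, the momentum and the energy
$$
M=\av u,\qquad P=\tfrac12\av{(u-M)^2},\qquad E=\av H,
$$
where $\av\cdot$ is the mean value over the period.

Meshkov and Sokolov \cite{ms} found all equations (\ref{Ham}) with infinitely many higher symmetries. The symmetry approach works with local objects. It leaves open whether an equation outside their list can be Liouville integrable, or can have at least one hidden integral. Such an integral need not be local: the Floquet discriminant and the action variables of the KdV equation \cite{kp} are not. We prove that hidden integrals do not exist. A single analytic first integral independent of $M,P,E$ forces a non-linear equation into the list.

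The idea that resonances destroy first integrals is due to Poincar\'e \cite{poi}. The closest earlier work is that of Zakharov and Schulman \cite{zs,sch}, who carried it over to wave systems. They showed by perturbation theory that an additional invariant with a suitable quadratic principal part forces the resonant amplitudes to vanish. Resonant normal forms for periodic equations of KdV type are studied, for example, in \cite{bg,fgp}. We do not know an earlier proof of the absence of analytic integrals even for $u_t=u_{xxx}+(u^4)_x$. Formal arguments alone cannot give one, because on a circle a non-integrable equation (\ref{Ham}) does have a fourth \emph{formal} integral. We show that there are no others, and then that the fourth one diverges.

\subsection{First integrals.} Let $\mathcal W$ be a Sobolev space of periodic functions, of any order not less than 2. An \emph{analytic first integral} is a real analytic functional $\Phi$ on an arbitrarily small ball of $\mathcal W$ centred at $c_0$, such that $d\Phi(u)[F(u)]=0$ for all smooth $u$ in the ball. Functionals are \emph{independent} if their differentials are linearly independent at some point.

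Let $c$ be a constant close to $c_0$. On the leaf $M=c$ we write $u=c+\sum_{k\ne0}u_ke^{ikx}$. A \emph{formal first integral} at $c$ is a formal series in the $u_k$, with arbitrary complex coefficients, whose time derivative is zero. Each coefficient of this derivative is a finite sum, since $E$ is translation invariant.

When $c$ is fixed, we rescale $t$ so that $H_{u_xu_x}(c,0)=1$. The Galilean transformation removes $h_0=H_{uu}(c,0)$. We assume $h_0=0$ everywhere except in Theorem 2, which in particular justifies this normalization for first integrals.

\subsection{Integrability conditions.} The canonical densities $\rho_n$ are defined by
\begin{equation}\label{ric}
\Theta=\sum_{i=0}^3F_i\,(D_x+R)^i(1),\qquad R=\sum_{n\ge-1}\rho_n\mu^n,\quad \Theta=\mu^{-3}+\sum_{n\ge-1}\theta_n\mu^n,
\end{equation}
where $\sum F_iD_x^i$ is the linearization of $F$. This is the generating form \cite{cll} of the recursion used in \cite{ms}. It expresses $\rho_n$ through $H$ and the $\theta_m$ with $m\le n-2$. We call (\ref{Ham}) \emph{integrable} if all the conditions
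\begin{equation}\label{laws}
D_t\rho_n=D_x\theta_n,\qquad n=-1,0,1,\dots,
\end{equation}
hold with local fluxes $\theta_n$. These conditions follow from the existence of an infinite hierarchy of symmetries and are invariant under point transformations \cite{ss,mss}.

It is proved in \cite{ms}, from (\ref{laws}) alone, that canonical transformations bring the Hamiltonian of any non-linear integrable equation to one of the forms
\begin{equation}\label{list}
-\frac{u_x^2}{2q_2(u)^3}+\frac{q_4(u)}{q_2(u)},\qquad -\frac{u_x^2}{2u^3}+\frac13q_4(x)u^3,\qquad 4\sqrt{u_x+q_4(u)},
\end{equation}
where $q_n$ is a polynomial of degree at most $n$. The equations with these Hamiltonians are integrable.

We need the canonical transformation $x=y+f(v)$, $u=v$. It preserves the period and the mean value. A suitable $f$ removes the term with $u_x^3$, so that modulo total derivatives
\begin{equation}\label{shear}
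H=h(u)+\tfrac12g(u)u_x^2+\sum_{p\ge4}h_p(u)u_x^p.
\end{equation}

\subsection{Amplitudes.} Let $\eta_1,\eta_2,\dots$ be commuting variables with $\eta_a^2=0$. For a finite set $I$ of indices put
$$
\eta_I=\prod_{I}\eta_a,\quad k_I=\sum_{I}k_a,\quad \Delta_I=\sum_{I}k_a^3-k_I^3,\quad \mathbf e_I=\prod_Ie^{i(k_ax+k_a^3t)}.
$$
Let $V(k_1,\dots,k_q)$ be the coefficient of $\eta_1\cdots\eta_q$ in $H(c+\sum\eta_a,\,i\sum k_a\eta_a)$. Equation (\ref{Ham}) has the solution $u=c+\sum_{I\ne\emptyset}U_I\eta_I\mathbf e_I$, where $U_{\{a\}}=1$ and
\begin{equation}\label{U}
U_I=\frac{k_I}{\Delta_I}\sum V(k_{I_1},\dots,k_{I_q},-k_I)\,U_{I_1}\cdots U_{I_q}.
\end{equation}
The sum is over the partitions of $I$ into $q\ge2$ blocks. For $I=\{1,2\}$ we have $k_I/\Delta_I=-1/(3k_1k_2)$. For $I=\{1,2,3\}$ we have $\Delta_I=-3(k_1+k_2)(k_2+k_3)(k_1+k_3)$. For $|I|\ge4$ the polynomial $\Delta_I$ is irreducible.

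Put
$$
\V_r(m,n)=\Big\{k\in\C^r:\ \sum k_a=m,\ \sum k_a^3=n\Big\},\qquad \V_r=\V_r(0,0).
$$
The cone $\V_r$ is singular only where all $k_a^2$ coincide, so for $r\ge5$ it is irreducible and normal. The \emph{amplitude} $A_r$, $r\ge5$, is the restriction to $\V_r$ of the sum in (\ref{U}) for $I=\{1,\dots,r-1\}$. Iterating (\ref{U}), we write $A_r$ as a sum over the tree \emph{diagrams} with $r$ legs. A vertex contributes $V$, and an inner edge that cuts off the legs $I$ contributes $k_I/\Delta_I$. On $\V_r$ this factor is the same for $I$ and for its complement. Hence $A_r$ is a symmetric rational function, and $A_r(-k)=\overline{A_r(k)}$ for real $k$.

The next lemma is in the spirit of the symbolic method \cite{sw,mn}.

\begin{lemma}\label{L1}
If all $A_r$ vanish identically, then equation {\rm(\ref{Ham})} is integrable.
\end{lemma}

{\bf Proof.} By induction, the denominators of the $U_I$ contain only the factors $k_a$ and $k_a+k_b$. Add one more wave, with wave number $k$. The coefficient $\psi$ of its variable $\eta$ solves the linearized equation on the background $u$, and
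$$
\ln\psi=i(kx+k^3t)+\sum W_I\eta_I\mathbf e_I,
$$
where the $W_I$ have denominators of the same kind. The functions $\hat R=D_x\ln\psi$ and $\hat\Theta=D_t\ln\psi$ satisfy the first equation in (\ref{ric}). By induction on $|I|$ it gives $(3k^2k_I+O(k))W_I=O(k^3)$, so $W_I=O(k)$ as $k\to\infty$. Thus $\hat R$ and $\hat\Theta$ have expansions of the form (\ref{ric}) in $\mu=i/k$, with some coefficients $\hat\rho_n$, $\hat\theta_n$.

Suppose that the conditions (\ref{laws}) with numbers less than $n$ hold, and normalize the fluxes to vanish at $u\equiv c$. The recursion then gives $\hat\theta_m=\theta_m[u]$ for $m<n$, and $\hat\rho_n=\rho_n[u]$. The coefficient of $\eta_1\cdots\eta_p$ in $D_t\rho_n[u]$ vanishes on the hyperplane $k_1+\dots+k_p=0$. For $p\le2$ this holds because $\sum k_a^3=0$ there. For $p\ge3$ it holds because $D_t\hat\rho_n=D_x\hat\theta_n$ and the $W_I$ have no pole on this hyperplane.

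Let $D_t\rho_n=D_x\theta+{}$terms of degree at least $p$ in $u-c$ and its derivatives. The $U_I$ have no pole on the hyperplane, so $D_x\theta[u]$ has the same vanishing property. Therefore the symbol of the terms of degree $p$ is divisible by $k_1+\dots+k_p$, and these terms form a total derivative. Hence the whole Taylor series of $D_t\rho_n$ is a total derivative. By analyticity $\delta(D_t\rho_n)/\delta u=0$, and the $n$-th condition holds. $\square$

\subsection{Resonant trees.} By a \emph{tree} we mean a rooted tree in which every vertex has one outgoing edge and at least four incoming ones. The free incoming edges are the \emph{leaves}, and the free outgoing edge is the \emph{root}. The trivial tree consists of one edge. A vertex is \emph{top} if all its incoming edges are leaves.

A \emph{labelling} assigns numbers $l_e\ne0$ to the edges so that $\sum l_{\rm in}=l_{\rm out}$ and $\sum l_{\rm in}^3=l_{\rm out}^3$ at each vertex. The ratios $l_{\rm in}/l_{\rm out}$ at different vertices run independently over irreducible varieties. So the labellings form an irreducible variety, and so do those with a given root label $j$. The word \emph{generic} always means ``outside a proper algebraic subset''.

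\begin{lemma}\label{L2}
Let $J$ be a non-empty proper subset of the leaves. Suppose that, for some constants $\alpha_1,\alpha_3$,
$$
\Big(\alpha_1+\sum_Jl_e\Big)^3=\alpha_3+\sum_Jl_e^3
$$
for all labellings with root label $j$. Then either $J$ is the set of leaves above some edge and $\alpha_1=\alpha_3=0$, or its complement is such a set and $\alpha_1=-j$, $\alpha_3=-j^3$.
\end{lemma}

{\bf Proof.} Take a top vertex and vary its incoming labels, keeping all other labels fixed. If $J$ contains all or none of these leaves, we delete the vertex and use induction. The same induction shows that the sum of the labels over a non-empty proper set of leaves is never constant.

If two leaves of the vertex lie in $J$ and two do not, we can vary both pairs with fixed sums. This changes $\sum_Jl_e^3$ but not $\sum_Jl_e$, which is impossible. If exactly one leaf $e'$ lies in $J$, the coefficient of $l_{e'}^2$ gives $\alpha_1+\sum_{J\setminus e'}l_e=0$. Hence $J=\{e'\}$ and $\alpha_1=\alpha_3=0$. The remaining case reduces to this one when we replace $J,\alpha_1,\alpha_3$ by the complement of $J$, $-j-\alpha_1$, $-j^3-\alpha_3$. $\square$

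\begin{lemma}\label{L3}
If equation {\rm(\ref{Ham})} is not integrable, then there are arbitrarily large $r$ such that $A_r$ does not vanish identically on any section $k_r=j$ with real $j\ne0$.
\end{lemma}

{\bf Proof.} By Lemma \ref{L1} there is a least $r$ with $A_r\ne0$. The homogeneous components of $A_r$ have degrees between $6-2r$ and $r$. We claim that these degrees exceed $-r$. This is clear for $r=5$. For $r=6$ the component of degree $-6$ is an amplitude of the KdV equation. It is zero, since by Hirota's formula \cite{hir} the $U_I$ of that equation have only $k_a$ and $k_a+k_b$ in the denominators.

Let $r\ge7$. By minimality, $A_r$ can have poles only on the sections $k_a=0$ and $k_a+k_b=0$. At a generic point of $k_1=0$, the singular edges are those that cut off a pair $\{1,a\}$. A diagram contains at most one of them. So the pole is at most simple, and the residue is a multiple of $A_{r-1}(k_2,\dots,k_r)=0$. For $k_1+k_2=0$ the same holds with the triples $\{1,2,a\}$ and $A_{r-2}(k_3,\dots,k_r)=0$. Since $\V_r$ is normal, $A_r$ is a polynomial. The claim is proved.

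Thus for generic $k$ the function $t\mapsto A_r(tk)$ has fewer than $2r$ non-zero roots. If $A_r$ vanished on $k_r=j$, then by symmetry and reality it would vanish on all sections $k_a=\pm j$. This gives $2r$ roots, a contradiction.

Finally, let $r$ and $r'$ have the required property. Take a generic labelling, with a given root label, of a tree with two vertices of valences $r$ and $r'$. By Lemma \ref{L2} only one of the factors $k_I/\Delta_I$ in $A_{r+r'-2}$ is singular at this point. Its coefficient is $A_rA_{r'}\ne0$. Hence $r+r'-2$ has the property too. $\square$

\subsection{Integer resonances.} Put $[k]=(k,k^3)$. For integer $k$ these vectors lie in the lattice $\Gamma=\{(m,n)\in\Z^2:\ m\equiv n\bmod 6\}$.

\begin{lemma}\label{L4}
There is $r_0$ with the following property. Let $r\ge r_0$ and $\xi\in\mathbb R^r$, where not all $\xi_a^2$ are equal. Let $(m_N,n_N)\in\Gamma$, $m_N/N\to\sum\xi_a$ and $n_N/N^3\to\sum\xi_a^3$ as $N\to\infty$. Then for large $N$ there are integer points $k\in\V_r(m_N,n_N)$ with $k/N\to\xi$.
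\end{lemma}

{\bf Proof.} This is a standard application of the circle method \cite{vau}. Take a smooth function $w\ge0$ with small support and $w(0)>0$, and put $f_a=\sum_kw(k/N-\xi_a)e^{2\pi i(\alpha k^3+\beta k)}$. The weighted number of solutions is a Fourier coefficient of $f_1\cdots f_r$.

By Weyl's inequality in the form of \cite[Proposition 4.3]{gt}, there is an absolute constant $C$ such that $|f_a|\ge N/X$, $X\ge2$, implies
$$
\|q\alpha\|=O(X^CN^{-3}),\qquad \|q\beta\|=O(X^CN^{-1})
$$
for some positive integer $q=O(X^C)$. Here $\|\cdot\|$ is the distance to $\Z$. These $(\alpha,\beta)$ form a set of measure $O(X^{3C}N^{-4})$. For $r>3C$, dyadic summation bounds the integral over its complement by $O(X^{3C-r}N^{r-4})$. For fixed $X$ we replace the sums on this set by integrals, and then let $X\to\infty$. The weighted number of solutions is therefore $(\mathfrak S\,\mathfrak J+o(1))N^{r-4}$.

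The real density $\mathfrak J$ is positive, since $\xi$ is a regular point of the map $k\mapsto\sum[k_a]$. For large $r$ the product $\mathfrak S$ of the $p$-adic densities converges uniformly in $(m,n)$. For $n=m^3+6t$ the system has the solution $(m,t+1,t-1,-t,-t,1,-1,0,\dots,0)$, at which a Jacobian minor equals 3. By Hensel's lemma each factor of $\mathfrak S$ has a positive lower bound independent of $(m,n)\in\Gamma$. So $\mathfrak S$ is bounded away from zero. $\square$

Apply the lemma with fixed $(m,n)\in\Gamma$. The projective closure of the set of integer points of $\V_r(m,n)$ then contains the whole irreducible cubic at infinity. Hence these points are Zariski dense in the irreducible variety $\V_r(m,n)$. In particular, if all valences exceed $r_0$, a generic integer labelling of a subtree extends to a generic integer labelling of the whole tree. We use this below without further mention.

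\begin{lemma}\label{L5}
Let $r>2r_0$, and let $f(k_1)+\dots+f(k_r)$ be constant at generic integer points of $\V_r$. Then $f(k)=a_0+a_1k+a_3k^3$ for large $|k|$.
\end{lemma}

{\bf Proof.} Let $q=r_0$ or $q=r_0+1$. Two generic integer $q$-tuples with the same sum $\gamma=\sum[k_a]$ can be completed to generic points of $\V_r$ by the same $r-q$ integers. So $f(k_1)+\dots+f(k_q)=g_q(\gamma)$, where $g_q$ is defined for generic $\gamma\in\Gamma$. For generic $(\gamma,k)$ we get $g_{r_0+1}(\gamma+[k])=g_{r_0}(\gamma)+f(k)$.

The vectors $\gamma'$ for which $g_{r_0+1}(\gamma+\gamma')-g_{r_0+1}(\gamma)$ is constant for generic $\gamma$ form a group, and the constant is an additive function on it. For large $|k|,|k'|$ this group contains $[k]-[k']$, with the constant $f(k)-f(k')$. $\square$

\section{Classification statement.}

\begin{theorem}
The following properties of equation {\rm(\ref{Ham})} are equivalent:

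{\rm(a)} it has an analytic first integral independent of $M$, $P$ and $E$;

{\rm(b)} it satisfies all integrability conditions {\rm(\ref{laws})};

{\rm(c)} it has infinitely many independent local first integrals $\av{\rho(u,u_x,\dots)}$.

\noindent In particular, a non-linear equation with property {\rm(a)} is canonically equivalent to an equation with one of the Hamiltonians {\rm(\ref{list})}.
\end{theorem}

\rem For $u_t=u_{xxx}+f(u)_x$ the conditions (\ref{laws}) imply $f^{(4)}=0$ \cite{ms}. So for every analytic $f$ that is not a polynomial of degree at most 3, and for every period, all analytic first integrals are dependent on $M,P,E$. In particular, such an equation has no analytic Birkhoff coordinates near a constant. $\square$

\rem The theorem says nothing about Hamiltonians that depend on $x$, about non-analytic integrals, or about integrals defined only away from the constants. $\square$

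Theorem 1 rests on two statements.

\begin{theorem}
Let equation {\rm(\ref{Ham})} be non-integrable. At every $c$ close to $c_0$ there is a formal first integral $Q=\frac12\av{u_x^2}+\dots$ such that the formal first integrals at $c$ are exactly the power series in the three independent series $P$, $E-E(c)$ and $Q$.
\end{theorem}

\begin{theorem}
Let equation {\rm(\ref{Ham})} be non-integrable, and let $c\ne c_0$ be close to $c_0$. If a power series in $P$, $E-E(c)$, $Q$ is the Taylor series of an analytic functional on the leaf $M=c$ of some $\mathcal W$, then it does not contain $Q$.
\end{theorem}

{\bf Proof of Theorem 1.} Let the equation be non-integrable, and let $\Phi$ be an analytic first integral. By Theorems 2 and 3, $d\Phi\wedge dP\wedge dE=0$ on all leaves $M=c$ with $c\ne c_0$ close to $c_0$. By analyticity $d\Phi\wedge dM\wedge dP\wedge dE=0$ in the whole ball. Thus (a) implies (b). Obviously (c) implies (a). We derive (c) from (b) in Section 2.6. $\square$

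\subsection{Proof of Theorem 2.} We denote the derivatives of a series with respect to $u_k$ by subscripts and put $\{\Phi,Z\}=\sum_ll\,\Phi_lZ_{-l}$. The \emph{weight} of $u_{k_1}\cdots u_{k_p}$ is $\sum[k_a]$. The Birkhoff procedure gives a formal canonical change of variables that preserves $P$ and reduces the energy to
$$
E(c)+Q+h_0P+Z,\qquad P=\sum_{k>0}u_ku_{-k},\quad Q=\sum_{k>0}k^2u_ku_{-k}.
$$
Here $Z$ consists of monomials of weight zero and degree at least 4. The bracket with $Q+h_0P$ is diagonal on monomials. It commutes with the bracket with $Z$, which raises the degree. Hence $P,Q,Z$ are first integrals, and every first integral $\Phi$ satisfies $\{\Phi,Z\}=0$.

Fix $r>2r_0$ as in Lemma \ref{L3}. In this section all vertices have valence $r$ and all labels are integers. For a labelled tree $T$ with root label $j$, let $\Phi(T)$ be the derivative of $\Phi$ with respect to the variables $u_{l_e}$ of all leaves. Put $\Phi[T]=\Phi(T)_{-j}$, and let $z[T]$ be the constant term of $Z[T]$.

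For a generic tree with one vertex $v$ we have $z[v]=A_r$. Indeed, construct the solution of Section 1.3 with the incoming labels as wave numbers. Its only secular term is $ijtA_r\eta_I\mathbf e_I$, where $I$ is the set of all leaves. In the new variables this term is $ijt\,z[v]\eta_I\mathbf e_I$, and the change of variables does not affect it. So $z[v]\ne0$ generically, even when one label is prescribed.

An edge $e$ cuts $T$ into the upper tree $T^e$ with root $e$ and the lower tree $T_e$ with leaf $e$. Differentiating $\{\Phi,Z\}=0$, we obtain
\begin{align}
\{\Phi[T],Z\}+\{\Phi,Z[T]\}+\sum_el_e\big(\Phi[T_e]Z[T^e]-Z[T_e]\Phi[T^e]\big)&=0,\label{free}\\
\{\Phi(T),Z\}+\{\Phi,Z(T)\}+\sum_{e\ne{\rm root}}l_e\big(\Phi(T_e)Z[T^e]-Z(T_e)\Phi[T^e]\big)&=0.\label{pin}
\end{align}
This means that the coefficient of each fixed monomial vanishes for generic labellings. In (\ref{pin}) the root label is arbitrary, and the labelling is generic among those with this root label.

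To check this, note that the monomials of $Z$ have weight zero. So a term of the Leibniz formula in which the leaves $J$ act on $Z$ contributes only if the relation of Lemma \ref{L2} holds. In this relation $(\alpha_1,\alpha_3)$ is the weight of a divisor of the fixed monomial, with $[j]$ subtracted if the root acts on $Z$ as well. There are finitely many such relations. Lemma \ref{L2} lists those that hold identically.

{\bf The induction.} We shall find series $\lambda_i$ such that
\begin{equation}\label{dPhi}
d\Phi=\lambda_1dZ+\lambda_2dP+\lambda_3dQ,\qquad \{\lambda_i,Z\}=0.
\end{equation}
The method, which attaches a vertex at one end of a tree and removes one at the other, resembles Shiraishi's argument for local charges of spin chains \cite{shi}. Put
$$
\Psi(T)=\Phi(T)-\lambda_1Z(T)-\lambda_2P(T)-\lambda_3Q(T),
$$
and define $\Psi[T]$ and $\Psi_l$ in the same way. Since $Z,P,Q$ commute with $Z$, these quantities satisfy (\ref{free}) with the additional term
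$$
\{\lambda_1,Z\}Z[T]+\{\lambda_2,Z\}P[T]+\{\lambda_3,Z\}Q[T],
$$
and (\ref{pin}) with the analogous term.

Suppose that the $\lambda_i$ are chosen in degrees less than $d$, and that in these degrees $\{\lambda_i,Z\}=0$ and all coefficients of all $\Psi[T]$ and $\Psi(T)$ vanish in the above sense. This includes all $\Psi_l$. Fix a monomial of degree $d$. Denote its coefficients in $\Psi[T]$, $\Psi(T)$, $\{\lambda_i,Z\}$ by $\varphi[T]$, $\varphi(T)$, $\lambda_i'$. The series $Z[T]_{-l}$ has no constant term, so the first two terms of (\ref{free}) do not contribute. We get
\begin{equation}\label{rel}
\sum_el_e\big(\varphi[T_e]z[T^e]-z[T_e]\varphi[T^e]\big)+\lambda_1'z[T]=0
\end{equation}
for non-trivial $T$. The trivial tree with label $l$ gives $\lambda_2'+\lambda_3'l^2=0$, so $\lambda_2'=\lambda_3'=0$. For this tree $z[l]=0$.

{\it One vertex.} For the odd function $f(l)=l\varphi[l]$, relation (\ref{rel}) reads $\sum f(l_{\rm in})-f(l_{\rm out})=\lambda_1'$. By Lemma \ref{L5}, $\varphi[l]=a_1+a_3l^2$ for large $|l|$, and $\lambda_1'=0$. We choose the coefficients of our monomial in $\lambda_2,\lambda_3$ so that $\varphi[l]=0$.

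{\it Two vertices.} Put
$$
\chi(T)=\varphi[T]\Big/\Big(\prod_vz[v]\prod_{{\rm inner}\ e}l_e\Big).
$$
Now (\ref{rel}) gives $\chi(v)=\chi(v')$ for adjacent vertices. So generically $\chi(v)$ depends only on the outgoing label, and also only on the first incoming label. These two labels can be prescribed independently, hence $\chi(v)$ is constant. We choose the coefficient in $\lambda_1$ so that this constant is zero.

{\it Larger trees.} Let $s\ge2$, and let $\varphi[T]=0$ for trees with fewer than $s$ vertices. For a tree with $s+1$ vertices and lowest vertex $v_0$, relation (\ref{rel}) becomes
\begin{equation}\label{shift}
\sum_{{\rm top}\ v}\chi(T-v)=\begin{cases}\chi(T-v_0)&\text{if $v_0$ is adjacent to one vertex,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Attach a generic path $\Pi=(w_1,\dots,w_s)$ below the root of a tree $T$. For a subtree $T'\ni v_0$ with $n\le s$ vertices put $\hat\chi(T')=\chi(T'\cup w_1\cup\dots\cup w_{s-n})$, and put $\hat\chi(\emptyset)=\chi(\Pi)$. The first case of (\ref{shift}) says that $\hat\chi(T')=\sum_{{\rm top}\ v}\hat\chi(T'-v)$. So $\hat\chi(T')$ is a positive integer multiple of $\chi(\Pi)$.

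Take first a tree $T$ with $s+1$ vertices to which the second case of (\ref{shift}) applies. We get $\chi(\Pi)=0$ for generic paths. Taking then any $T$ with $s$ vertices, we get $\chi(T)=0$. Thus all $\varphi[T]$ vanish.

{\it Fixed root label.} The series $Z(T),P(T),Q(T)$ have no constant terms. The constant term of $Z(T)_{-l}$ is $z[T]$ for $l=j$ and zero otherwise. Therefore (\ref{pin}) gives
$$
\sum_el_e\,\varphi(T_e)\,z[T^e]=0,
$$
where the sum now includes the root. Suppose that for some $j$ there are trees on which $\varphi(T)$ does not vanish generically. Among those with the fewest vertices take one of the greatest height. Attach a vertex $v$ to a highest leaf $e$, and apply the last relation to the new tree. Removing any top vertex other than $v$ leaves a tree higher than $T$. So the relation reduces to $l_e\varphi(T)z[v]=0$, a contradiction.

The induction step is complete. In particular, all $\Psi_l$ vanish, which proves (\ref{dPhi}).

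{\bf End of the proof.} The series $P$ and $Q$ commute with all $u_ku_{-k}$, while $Z$ does not, because $z[v]\ne0$. So $dZ,dP,dQ$ are independent and the $\lambda_i$ are unique. Consequently the maps $\Phi\mapsto\lambda_i$ are derivations of the algebra of series commuting with $Z$. They commute with each other, since the form (\ref{dPhi}) is closed.

Subtract from $\Phi$ its Taylor series in $Z,P,Q$ with respect to these derivations. The remainder and all its iterated derivatives have no constant term. If the remainder were non-zero, one of these series would have the least order. By (\ref{dPhi}) one of its derivatives would have a smaller order, which is impossible. $\square$

\subsection{Travelling waves.} We turn to Theorem 3. For each integer $j\ge1$ the Lyapunov--Schmidt reduction gives an analytic family of solutions of $\delta H/\delta u=\sigma u+{\rm const}$:
$$
u_\eps=c+2\eps\cos jx+O(\eps^2),\qquad \av{u_\eps}=c,\qquad \sigma=j^2+\sigma_2\eps^2+\dots
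$$
Its Taylor coefficients are trigonometric polynomials, and $\sigma$, $P(u_\eps)$, $E(u_\eps)$ are even in $\eps$. The function $u_\eps$ is an equilibrium of the equation $u_t=F-\sigma u_x$. Let $L=D_x\circ\mathcal M$ be the linearization at $u_\eps$. The operator $\mathcal M$ is symmetric.

As in \cite{bbm}, we make the leading coefficient of $L$ constant by the change of variable $dy={\rm const}\cdot H_{u_xu_x}^{-1/3}dx$, which preserves the period. After conjugation by a power of $H_{u_xu_x}$ the operator becomes $-\Omega(\eps)\p_y^3$ plus an operator of order one. Consider it on the functions $e^{i(k+m)y}$, where $k$ is real and $m\in\Z$. Since
\begin{equation}\label{gap}
|(k+m)^3-k^3|\ge{\rm const}\,|m|\,(k^2+m^2),
\end{equation}
the perturbation series \cite{kato} converge for $|k|\ge k_0$ and $|\eps|<\eps_0$, and each step gains a factor $1/k$. They give Bloch waves
$$
L\psi_k=i\omega_k\psi_k,\qquad \psi_{-k}=\overline{\psi_k},\qquad \av{\psi_{-k}\mathcal M\psi_k}=\omega_k/k,
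$$
where $\omega_k$ is real and odd in $k$. At $\eps=0$ we have $\psi_k=e^{ikx}$ and $\omega_k=\nu_k$, where $\nu_k=k^3-j^2k$.

Expanding the denominators, we obtain an asymptotic series in $1/k$ for the periodic function $e^{-iky}\psi_k$, and also
\begin{equation}\label{om}
\omega_k\sim\Omega\,\big(k^3+\beta k+\gamma_1k^{-1}+\gamma_3k^{-3}+\dots\big).
\end{equation}
All these functions and coefficients are analytic in $\eps$, and the expansions can be differentiated.

By a \emph{frequency} we mean a number $\omega$ such that $i\omega$ is an eigenvalue of $L$ on periodic functions with zero mean. Outside a fixed disc the frequencies are simple and are the $\omega_k$ with integer $k$. For $0<\eps<\eps_0$ the zero frequency has multiplicity two, with the root vectors $\p_xu_\eps$ and $\p_\eps u_\eps$.

\begin{lemma}\label{L6}
Under the assumptions of Theorem 3 there is $j$ such that the series {\rm(\ref{om})} is not identically equal to $\Omega\nu_k$.
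\end{lemma}

{\bf Proof.} The transformation leading to (\ref{shear}) maps travelling waves to travelling waves with the same frequencies, so we may assume (\ref{shear}). The Taylor coefficients of $\omega_k$ in $\eps$ are rational in $k$. It is enough to find one that is not proportional to $\nu_k$.

With $g(c)=1$ the cubic and quartic vertices are $h'''+\frac12g'\sum k_a^2$ and $h^{(4)}+\frac12g''\sum k_a^2+24h_4\prod k_a$. Second order perturbation theory gives $\omega_k=\nu_k+k\,(B(k,j)-\sigma_2)\,\eps^2+\dots$, where
$$
\begin{aligned}
B(k,j)&=h^{(4)}+g''(k^2+j^2)+24h_4k^2j^2-\tfrac43g'\big(h'''+g'(k^2+j^2)\big),\\
2\sigma_2&=h^{(4)}+2g''j^2+24h_4j^4-\frac{(h'''+3g'j^2)^2}{3j^2}.
\end{aligned}
$$
So we are done if the quantity $\tau(j)=2B(j,j)-2\sigma_2$ is non-zero. We have
\begin{equation}\label{tau}
\tau(j)=\frac{h'''^2}{3j^2}+h^{(4)}-\tfrac23g'h'''+\big(2g''-\tfrac73g'^2\big)j^2+24h_4j^4.
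\end{equation}
A suitable $j$ exists for all $c\ne c_0$ close to $c_0$, unless $h'''=h_4=0$ and $6gg''=7g'^2$ identically. If these identities hold and all $h_p$ vanish, then
\begin{equation}\label{exc}
H=\pm\frac{u_x^2}{2(c_1u+c_2)^6}+\text{a quadratic polynomial in }u.
\end{equation}
This equation is linear or belongs to the list (\ref{list}), so it is integrable.

Otherwise take the least $p\ge5$ with $h_p\not\equiv0$ and put $m=p-2$. The substitution $u=c+w(jx)/j$ turns $H$ into $H(c+w/j,w')$. After this rescaling each Taylor coefficient of the frequency is a polynomial in $1/j$. So for large $j$ it is enough to treat the Hamiltonian $H(c,u_x)$ with $j=1$. Then $L=-D_x(D_x\circ b\,D_x+\sigma)$, where $\sigma=1+O(\eps^m)$ and
$$
b=1+\eps^m\sum_{|n|\le m}b_ne^{inx}+\dots,\qquad b_m\ne0.
$$
Modulo polynomials in $k$, the coefficient of $\eps^{2m}$ in $\omega_k$ is
$$
-\sum_{n\ne0}\frac{|b_n|^2k^3(k+n)^3}{n\,(3k^2+3nk+n^2-1)}.
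$$
The term $n=m$ has non-real poles with real part $-m/2$, which no other term has. $\square$

We fix such a $j$.

\subsection{The leading form of an integral.} Suppose that an analytic functional $\Phi$ contradicts Theorem 3. It is translation invariant, so it is a first integral of $u_t=F-\sigma u_x$ too. Define an analytic function $E_0$ by $E_0(P(u_\eps))=E(u_\eps)$, and put
$$
X=E-E_0(P),\qquad Y=Q-j^2P.
$$
The Taylor series of $\Phi$ is $\sum_dG_d(X,Y)$, where $G_d$ is a form of degree $d$ whose coefficients are formal series in $P$.

Since $E_0'=\sigma$, the functional $X$ and its differential vanish at $u_\eps$. The same is true for $Y$, as an identity of formal series in $\eps$. Indeed, a monomial $u_j^au_{-j}^bu_k$ with $k\ne\pm j$ never has weight zero. Hence, in the variables of Section 2.1, the equations $(k^2-\sigma)u_k+Z_{-k}=0$ show order by order that $u_\eps$ lies in the plane of $u_{\pm j}$. On this plane $Y$ and $dY$ vanish.

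In the same variables the Hamiltonian field of $Y$ is diagonal, with the eigenvalues $i\nu_k$, and it commutes with $L$. For large $|k|$ these eigenvalues are simple, so $\psi_k$ is the eigenvector corresponding to $i\nu_k$. Also $dP[\psi_k]=0$, because $\omega_k\ne0$. Therefore
$$
d^2X[\psi_k,\psi_{-k}]=\omega_k/k,\qquad d^2Y[\psi_k,\psi_{-k}]=\nu_k/k,
$$
and both Hessians vanish on the pairs $\psi_k,\psi_{k'}$ with $k+k'\ne0$.

Let $G_d$ be the first non-zero form. Then the Taylor expansion of $\Phi$ at $u_\eps$ has no terms of degree less than $2d$. For large integers $k_a$ with distinct absolute values,
\begin{equation}\label{form}
d^{2d}\Phi(u_\eps)[\psi_{k_1},\psi_{-k_1},\dots,\psi_{k_d},\psi_{-k_d}]=\frac{\p_{k_1}\cdots\p_{k_d}G_d}{k_1\cdots k_d},
\end{equation}
where $\p_k=\omega_k\p_X+\nu_k\p_Y$. By Lemma \ref{L6} there are arbitrarily large pairs $k,k'$ for which $\p_k$ and $\p_{k'}$ are not identically proportional. So (\ref{form}) expresses the coefficients of $G_d$ as quotients of convergent series in $\eps$. Hence these coefficients converge.

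If $G_d$ does not contain $Y$, it is an analytic first integral, and we subtract it from $\Phi$. After finitely many steps we arrive at
$$
\p_YG_d\not\equiv0.
$$
We decrease $\eps_0$ so that $\Phi$ is defined at $u_\eps$ and $G_d$ converges for $|\eps|<\eps_0$. By analytic continuation, (\ref{form}) and the vanishing of the lower terms hold on this whole interval.

\subsection{A resonance with non-zero amplitude.} We need a value of $\eps$ and integers $k_a$ such that $\sum\omega_{k_a}=0$, $\sum\nu_{k_a}\ne0$, and the waves $\psi_{k_a}$ do interact. We build such a resonance as a long chain of elementary ones.

{\bf Amplitudes on the travelling wave.} Let $N\to\infty$. A \emph{symbol} is a function with an asymptotic expansion in decreasing integer powers of $N$, locally uniform together with all derivatives in the other variables. A \emph{packet} is a function $e^{iKy}f(y)$, where $K=O(N)$ and $f$ are symbols, $K$ is real, and $f$ is periodic. The waves $\psi_k$ with $|k|\asymp N$ are packets. Products and derivatives of packets are packets. We compute modulo $O(N^{-\infty})$.

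The propagator $\mathcal G(\omega)=(i\omega-L)^{-1}D_x$ will be applied to packets in three situations.

(i) $|\omega-\Omega K^3|\asymp N^3$. The result is a packet whose coefficients are found uniquely by successive division.

(ii) $K-k$ is a fixed integer, $|k|\asymp N$, and $\delta=\omega-\omega_k$ is bounded. Then
\begin{equation}\label{pole}
\mathcal G(\omega)f=\frac k\delta\,\av{\psi_{-k}f}\,\psi_k+\text{a packet}.
\end{equation}
The first term is the spectral projection. The second is given by the perturbation series. By (\ref{gap}) its denominators can be expanded in $1/k$, with coefficients polynomial in $\delta$.

(iii) $K$ is a fixed integer, and $\omega$ tends to a number that is not a frequency. We use the ordinary resolvent. Near a fixed simple frequency $\omega_k$ it has the form (\ref{pole}).

In all cases the transpose of $\mathcal G(\omega)$ is $\mathcal G(-\omega)$. For waves $\psi_{k_a}$ with $\sum k_a\in\Z$ and $\sum\omega_{k_a}=0$ we define the amplitude as the sum over diagrams. The legs carry $\psi_{k_a}$, the vertices carry $d^qE(u_\eps)$, and the edge that cuts off the legs $I$ carries $\mathcal G(\omega_I)$, where $\omega_I=\sum_I\omega_{k_a}$. The result does not depend on the leg taken as the root.

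{\bf The elementary resonance.} We choose an integer $l$ and put
$$
\vartheta(\eps)=\omega_l/\Omega-l^3-\beta l.
$$
By Lemma \ref{L6} there are two cases.

{\bf Case A:} $\beta\not\equiv-j^2$. We take $l=j$ and set $\omega_l=0$. Then $\vartheta$ is not constant. Let $\mathcal J\subset(0,\eps_0)$ be a closed interval on which $\vartheta\vartheta'\ne0$.

{\bf Case B:} $\beta\equiv-j^2$, and $\gamma_q$ is the first non-zero coefficient in (\ref{om}) after it. Since $\gamma_q(0)=0$, there is a closed interval $\mathcal J\subset(0,\eps_0)$ on which $\gamma_q\gamma_q'\ne0$. We take $l$ so large that on $\mathcal J$ we have $\vartheta\vartheta'\ne0$ and $|(\omega_k/\Omega)'|<2|\vartheta'|$ for $k\ge l$, and that all frequencies not less than $2\omega_l$ are among the $\omega_k$ with $k>l$.

Fix $r\ge r_0+2$ such that $A_{r+1}$ has the property of Lemma \ref{L3}. Let $\xi$ range over a small conic neighbourhood of a generic real point of $\V_r$ with $\xi_1\xi_r<0$. Consider real $k_a=N\xi_a+O(1)$ such that
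\begin{equation}\label{elem}
k_1+\dots+k_r+l=0,\qquad \omega_{k_1}+\dots+\omega_{k_r}+\omega_l=0.
\end{equation}
Here $k_a=N\xi_a$ for $a\ne2,3$, and $k_2,k_3$ are symbols given by the implicit function theorem. Let $\A_0$ be the amplitude of the waves $\psi_{k_1},\dots,\psi_{k_r}$, to which we add $\psi_l$ in Case B. It is a symbol, with coefficients analytic in $\xi$ and in $\eps$ for $|\eps|<\eps_0$.

In Case B, at $\eps=0$ we have $\A_0=A_{r+1}(k_1,\dots,k_r,l)$. In Case A the amplitude vanishes at $\eps=0$. Differentiation with respect to $\eps$ attaches the leg $2\cos jx$ to the diagrams in all possible ways, so $\p_\eps\A_0=A_{r+1}(k_1,\dots,k_r,j)$ at $\eps=0$. By Lemma \ref{L3} this is in both cases a non-zero algebraic function of $N$ and $\xi$. Hence the expansion of $\A_0$ is not zero. We shrink $\mathcal J$ and the cone so that its leading coefficient vanishes nowhere, and so that $\p_YG_d\ne0$ on $\mathcal J$.

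Next we choose $\eps_*\in\mathcal J$ such that
\begin{equation}\label{star}
s\,\vartheta(\eps_*)+n_*=0,\qquad s\in\mathbb N,\quad n_*\in6\Z\setminus\{0\}.
\end{equation}
In Case B we also require that $b\,\omega_l$ is not a frequency at $\eps_*$ for $2\le b\le s$. This is possible. By the choice of $l$, each equation $b\,\omega_l=\omega_k$ has at most one root in $\mathcal J$. For $b\le s_0$ only $k=O(s_0^{1/3})$ can occur, so $O(s_0^{4/3})$ points are excluded. But $\vartheta/6$ is a fraction with denominator at most $s_0$ at no fewer than ${\rm const}\cdot s_0^2$ points.

{\bf The chain.} Take $s$ vertices, each with $r$ real labels $k_{v,a}=N\xi_{v,a}+O(1)$, where all $\xi_v$ lie in our cone. Join consecutive vertices by inner edges, putting $k_{v+1,1}=-k_{v,r}$. Determine $k_{v,2}$ and $k_{v,3}$ from
\begin{equation}\label{chain}
\sum_ak_{v,a}=-l,\qquad \sum_ak_{v,a}^3=n_v-l^3,\qquad n_1+\dots+n_s=n_*,
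\end{equation}
where the $n_v$ are for the moment real parameters. The other labels equal $N\xi_{v,a}$. By (\ref{om}),
$$
\Lambda_v:=\sum_a\omega_{k_{v,a}}+\omega_l=\Omega\,(n_v+\vartheta)+O(1/N).
$$

The \emph{waves of the chain} are the $\psi_{k_{v,a}}$ of its free edges, which we call the \emph{large} waves, and in Case B also $s$ copies of $\psi_l$. The sum of their numbers $\nu_k$ is $n_*$. The sum of their numbers $\omega_k$ is $\Lambda=\sum\Lambda_v$. By (\ref{star}), the equation $\Lambda=0$ defines a symbol $\eps=\eps_*+O(1/N)$. Let $\A$ be the amplitude of the waves of the chain at this $\eps$.

Up to signs, $\xi$ is a labelling of a tree, and we take it generic. Consider an inner edge of a diagram and the way it divides the large waves. By Lemma \ref{L2}, it is of type (i), apart from three exceptions.

1. All large waves are on one side. Then $\omega=\pm b\,\omega_l$ with $2\le b\le s$, and the edge is of type (iii).

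2. One side has a single large wave. Then the edge is of type (ii), with $\delta=\pm b\,\omega_l\ne0$.

3. The large waves are divided as by the $v$-th inner edge of the chain. Then the edge is of type (ii), with
$$
\pm\delta=\delta_{v,b}=\Lambda_1+\dots+\Lambda_v+(b-v)\,\omega_l,
$$
where $b$ copies of $\psi_l$ lie on the side of the first $v$ vertices.

The first two exceptions occur only in Case B. In Case A only $b=0$ occurs in the third.

A diagram contains each denominator $\delta_{v,b}$ at most once. All other divisions are by symbols whose leading coefficients do not depend on the $n_v$. Therefore
$$
S=\A\prod_{v,b}\delta_{v,b}
$$
is a symbol whose coefficients are \emph{polynomials} in the $n_v$.

The expansion of $S$ is not zero. Indeed, by the implicit function theorem there are real $n_v=n_*/s+O(1/N)$ for which all $\Lambda_v$ vanish. Then each vertex satisfies (\ref{elem}), and for each $v<s$ exactly one factor $\delta_{v,b}$ is zero. Only the diagrams that contain all these poles contribute to $S$. By (\ref{pole}) their sum is the product of the $s$ elementary amplitudes $\A_0$, the labels of the inner edges and the non-zero $\delta_{v,b}$, up to sign and, in Case B, a factor $s!$. So $|S|$ is bounded below by a power of $N$ at these points.

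A non-zero polynomial cannot vanish on a lattice. Hence we can choose a generic $\xi$ and \emph{integers} $n_v\in6\Z$ with sum $n_*$, for which the leading coefficient of $S$ and the limits of all $\delta_{v,b}$ are non-zero. Round the labels of the inner edges to integers and apply Lemma \ref{L4} at each vertex. For all large $N$ we get an integer solution of (\ref{chain}) with $k_{v,a}/N\to\xi_{v,a}$. Denote its waves by $\psi_{k_1},\dots,\psi_{k_p}$. Since the expansions are locally uniform in $\xi$, for some constant $C$ we have
\begin{equation}\label{low}
|\A|\ge N^{-C},\qquad \nu_{k_1}+\dots+\nu_{k_p}=n_*\ne0.
\end{equation}

\subsection{Proof of Theorem 3.} We add $d-1$ pairs of waves $\psi_{\pm l_1},\dots,\psi_{\pm l_{d-1}}$, which do not depend on $N$. Let $\omega'$ denote any combination of the $\omega_{l_i}$ with coefficients $0,\pm1$, not all zero. We choose $l\ll l_1\ll l_2\ll\dots$ successively, so that at $\eps_*$:

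1) the number $\kappa=\p_{l_1}\cdots\p_{l_{d-1}}\p_YG_d$ is not zero;

2) every $|\omega'|$ exceeds $s|\omega_l|$ and the limits of all $|\delta_{v,b}|$;

3) a number $b\,\omega_l+\omega'$ with $|b|\le s$ is a frequency only if $b\,\omega_l=0$ and $\omega'$ consists of one term.

The first requirement can be met because a non-zero binary form of positive degree is annihilated by at most one direction, while $\omega_k/\nu_k$ is not eventually constant at $\eps_*$. The other two can be met because the frequencies and the gaps between them tend to infinity.

Let $\varkappa$ be a large integer. Shift $\eps$ by $O(N^{-\varkappa})$ so that $\Lambda=N^{-\varkappa}$. Below, $C$ denotes constants independent of $\varkappa$. Assign a variable $\eta_a$ to each of the $p+2d-2$ waves, and put
$$
u=u_\eps+\sum_{1\le|I|\le p-1}\eta_I\,e^{i\omega_It}\,w_I,
$$
where $w_{\{a\}}$ is the wave with number $a$. We look for functions $w_I$, polynomial in $t$ and with zero mean, such that $u_t=F-\sigma u_x$ modulo $O(N^{-\infty})$ and modulo terms of degree at least $p$ in $\eta$. This leads to the equations
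$$
(\p_t+i\omega_I-L)\,w_I=D_xf_I,
$$
in which $f_I$ is determined by the proper subsets of $I$.

As in Section 2.4, the operator $i\omega_I-L$ is of type (i), apart from the three exceptions. In the exceptional cases the additional waves can add a term $\omega'$ to $\omega$ or $\delta$, and the shift can add $\Lambda$. By 2), 3) and the choice of $\eps_*$ and $n_v$, the inverse is bounded by $N^C$ on our packets, except for the following two kinds of sets.

\emph{First kind.} After the removal of complete additional pairs, $I$ is empty or consists of one wave. Then $\omega_I$ is a frequency, of constant multiplicity, for all $\eps$ near $\eps_*$. We solve the equation by integration in $t$ in the root subspace, and by inversion on the complementary subspace. No small denominator appears.

\emph{Second kind.} $I=\{1,\dots,p\}\setminus\{a\}$. Here $f_I$ does not depend on $t$, and $\av{\psi_{k_a}f_I}=\A+O(N^{C-\varkappa})$. By (\ref{pole}),
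$$
w_I=-k_a\Lambda^{-1}\A\,\psi_{-k_a}+O(N^C).
$$

Sets of the second kind have the maximal size $p-1$, so they do not enter any $f_I$. Thus all other $w_I$ are $O(N^C)$ in the norm of $\mathcal W$.

The coefficient of the product of all $\eta_a$ in $\Phi(u)$ has the form $e^{i\Lambda t}\pi(t)$, where $\pi$ is a polynomial of bounded degree. It is a sum over the partitions of the $p+2d-2$ waves into at least $2d$ blocks. If one block has size $p-1$, all other blocks are single waves. So (\ref{form}) and (\ref{low}) give
\begin{equation}\label{pi}
\pi=-\frac{\A\,n_*\,(\kappa+o(1))}{l_1\cdots l_{d-1}}\,N^{\varkappa}+O(N^C).
\end{equation}

On the other hand, $\frac d{dt}\Phi(u)=d\Phi(u)[u_t-F+\sigma u_x]$, and $d\Phi(u)$ has degree at least $2d-1$ in $\eta$. The terms of degree at least $p$ in the residual therefore do not contribute, and $\pi'+i\Lambda\pi=O(N^{-\infty})$. Solving for the coefficients of $\pi$, from the highest one down, we find $\pi=O(N^{-\infty})$. For large $\varkappa$ this contradicts (\ref{low}) and (\ref{pi}). $\square$

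\subsection{First integrals of integrable equations.} It remains to derive (c) from (b). The transformation leading to (\ref{shear}) maps local integrals to local integrals, so we assume (\ref{shear}). The functionals $\av{\rho_n}$ are first integrals. We compute their Hessians from the identity $\rho_n[u]=\hat\rho_n$ in the proof of Lemma \ref{L1}, which uses only the conditions (\ref{laws}).

By (\ref{U}), at $k_1=-k_2=j$ the coefficient of $\eta_1\eta_2$ in $\hat R$ equals
$$
-\frac{ik}{3(k^2-j^2)}\left(B(k,j)+\frac{(h'''+g'j^2)(h'''+g'k^2)}{3j^2}\right).
$$
The expression in brackets is linear in $k^2$ and equals $\tau(j)$ at $k=j$. The linear part of a density contributes only a multiple of $U_{\{1,2\}}$, which is bounded as $j\to\infty$. So on the leaf $M=c$ the coefficient of $u_ju_{-j}$ in $\av{\rho_{2n+1}}$ is $\pm\frac13j^{2n}\tau(j)+O(1)$. If $\tau\not\equiv0$ for some $c$, infinitely many of these diagonal Hessians are linearly independent. The corresponding integrals are independent.

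Let $\tau\equiv0$ for all $c$. Then $h_4=0$. By the first step of the classification in \cite{ms}, the function $H_{u_xu_x}^{-2/3}$ is a polynomial of degree at most 2 in $u_x$. Since $H$ has no terms with $u_x^3$ and $u_x^4$, this function does not depend on $u_x$. So $H$ has the form (\ref{exc}).

If $c_1=0$, the equation is linear and has the integrals $\av{(D_x^nu)^2}$. If $c_1\ne0$, we may assume $H=-u_x^2/(2u^6)$. The reciprocal transformation with $\p_y=u^{-2}D_x$ and $w=1/u$ then leads to $w_t=w_{yyy}$ \cite{ms}. This gives the independent integrals $\av{u^2(\p_y^nw)^2}$, $n=1,2,\dots$ Theorem 1 is proved. $\square$

\end{document}
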